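# Partial regularity for the supercritical SQG equation: the singular set has zero (5 − 6α)-dimensional measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the space-time singular set of a suitable weak solution of the surface quasi-geostrophic equation with dissipation $(-\Delta)^\alpha$, $\frac13\le\alpha<\frac12$, has zero $\mathcal H^{5-6\alpha}$ measure. Locally, its box-counting dimension is at most $5-6\alpha$. This proves the bound $\dim_{\mathcal H}\le(4-4\alpha)/(2\alpha)$ conjectured by Colombo and Haffter, and shows that it is not optimal. It also extends almost everywhere regularity from $\alpha>1/\sqrt6$ to $\alpha\ge1/3$. The proof builds on Silvestre's improvement of flatness along the flow.

## 1. Introduction

We study
$$\partial_t\theta+u\cdot\nabla\theta+(-\Delta)^\alpha\theta=0,\qquad u=\mathcal R\theta:=\nabla^\perp(-\Delta)^{-1/2}\theta \tag{1}$$
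on $(0,T)\times\mathbb R^2$, with $T\le\infty$. Global regularity is known in the critical case $\alpha=1/2$ [CV, KNV]. In the supercritical case $\alpha<1/2$ it is open, and one asks how large the singular set can be, as in the theorem of Caffarelli, Kohn and Nirenberg [CKN].

### Previous results

Colombo and Haffter [CH1] introduced suitable weak solutions of (1) and constructed them for all $L^2$ data. For $\alpha>(1+\sqrt{33})/16$, they bounded the Hausdorff and box-counting dimensions of the singular set by
$$\frac1{2\alpha}\Big(\frac{1+\alpha}{\alpha}(1-2\alpha)+2\Big).$$
In [CH2] they improved the Hausdorff bound to $1/(2\alpha^2)$, which gives almost everywhere regularity for $\alpha>1/\sqrt6$. They left open whether the box-counting bound can be improved. To my knowledge, these are the best published results.

In [CH1, §1.3] they conjectured that the optimal estimate is
$$\dim_{\mathcal H}\operatorname{Sing}\theta\le\frac{4-4\alpha}{2\alpha}. \tag{2}$$
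We prove the bound $5-6\alpha$. For every $0<\alpha<1/2$,
$$5-6\alpha<\frac{4-4\alpha}{2\alpha}<\frac1{2\alpha^2},$$
the two gaps being $(1-2\alpha)(2-3\alpha)/\alpha$ and $(1-2\alpha)^2/(2\alpha^2)$.

### Suitable solutions

Throughout, $\gamma=2\alpha\in[2/3,1)$ and $L=(-\Delta)^\alpha$. The kernel of $L$ is $K(h)=c_\alpha|h|^{-2-\gamma}$, and its bilinear form is
$$\mathcal E(f,g)=\frac12\iint(f(x)-f(y))(g(x)-g(y))K(x-y)\,dx\,dy.$$

**Definition.** A distributional solution $\theta$ of (1) is *suitable* if $\theta\in L^\infty_{\rm loc}((0,T);L^2\cap L^\infty)$, $\int_0^T\mathcal E(\theta,\theta)\,dt<\infty$, and
$$q\int\mathcal E(w,w^{q-1}\eta)\,dt\le\iint w^q(\partial_t\eta+u\cdot\nabla\eta)\,dx\,dt \tag{3}$$
for $q\in\{2,4\}$, all $w=\theta-m$ with $m\in\mathbb R$, and all $0\le\eta\in C_c^\infty((0,T)\times\mathbb R^2)$.

This class contains the suitable solutions treated in [CH1, CH2], which are bounded for positive times and exist globally for every $L^2$ datum [CH1, Theorem 3.6]. Indeed, let $w^*$ be the Caffarelli–Silvestre extension of $w$. Put $\tilde\eta=\eta(t,x)\chi(y)$, where $\chi$ is a cutoff equal to $1$ near $y=0$. Then
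$$q\,\mathcal E(w,w^{q-1}\eta)=c\int_{\mathbb R^3_+}\Big[4\big(1-\tfrac1q\big)y^{1-\gamma}\big|\nabla|w^*|^{q/2}\big|^2\tilde\eta-(w^*)^q\operatorname{div}(y^{1-\gamma}\nabla\tilde\eta)\Big],$$
where $c$ is the constant of the extension. So (3) is their local energy inequality tested with $\tilde\eta$.

We always use the representative of $\theta$ that is weakly continuous in time. A point is *regular* if $\theta$ and all its spatial derivatives are continuous near it; there (1) holds classically. The remaining points form the relatively closed set $\operatorname{Sing}\theta$.

### Results

Fix a radial $0\le\varphi\in C_c^\infty(B_{1/2})$ with integral $1$. Set $\psi=\varphi*\varphi$, $\psi_r=r^{-2}\psi(\cdot/r)$ and $u_r=\psi_r*u$. For $z=(t_0,x_0)$, let $X_{z,r}$ solve $X'=u_r(t,X)$ with $X(t_0)=x_0$. Put $I_\rho=(\rho^\gamma,T-\rho^\gamma)$ and
$$\mathcal D(\rho)=\int_0^T\!\!\iint\frac{|\theta(t,x+h)-\theta(t,x)|^2}{|h|^{2+\gamma}}\min\Big\{1,\frac{\rho}{|h|}\Big\}^{1-\gamma}dh\,dx\,dt.$$
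Then $\mathcal D(\rho)\le C\int_0^T\mathcal E(\theta,\theta)\,dt$. By dominated convergence, $\mathcal D(\rho)\to0$ as $\rho\to0$.

**Theorem A.** *Let $\frac13\le\alpha<\frac12$ and let $\theta$ be suitable.*

1. *$\mathcal H^{5-6\alpha}(\operatorname{Sing}\theta)=0$. In particular, almost every point is regular. For almost every $t$, the singular set at time $t$ has zero $\mathcal H^{4-6\alpha}$ measure.*
2. *Every compact subset of $\operatorname{Sing}\theta$ has upper box-counting dimension at most $5-6\alpha$.*
3. *For every $\rho>0$, the set $\operatorname{Sing}\theta\cap(I_\rho\times\mathbb R^2)$ is covered by at most $C\rho^{-(4-4\alpha)}\mathcal D(\rho)$ tubes $\{s<t<s+\rho^{2\alpha},\ |x-Y(t)|<\rho\}$. Each $Y$ is a spatial translate of a trajectory of $u_\rho$.*
4. *For every $\rho>0$ there is a set $\mathcal B_\rho$ with $|\mathcal B_\rho|\le C\rho^{6\alpha-2}\mathcal D(\rho)$ and the following property. If $z=(t_0,x_0)\in(I_\rho\times\mathbb R^2)\setminus\mathcal B_\rho$, then $\theta$ is regular in*
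$$\mathcal C_\rho(z)=\{|t-t_0|<\rho^{2\alpha}/10,\ |x-X_{z,\rho}(t)|<\rho\},$$
*and $|\nabla^k\theta|\le C_k\rho^{1-2\alpha-k}$ there for all $k\ge1$.*

*The constants depend only on $\alpha$ and $k$.*

Colombo and Haffter also conjectured a version of (2) for coverings by straight parabolic cylinders. Part 3 gives the corresponding exponent for cylinders that follow the flow. I do not prove it for straight cylinders, and I do not claim that the dimension $5-6\alpha$ is attained.

Theorem A follows from a regularity criterion that is quadratic in $\theta$ and whose threshold does not depend on $\|\theta\|_{L^\infty}$. For $s>0$ define
$$g_s[f](x)=\ell^{\gamma-1}\int_{\mathbb R^2}\frac{|f(x+h)-f(x)|^2}{(\ell+|h|)^3}\,dh,\qquad \ell=s^{1/\gamma}.$$
This quantity is nonincreasing in $s$.

**Theorem B.** *There is $\varepsilon_0=\varepsilon_0(\alpha)>0$ with the following property. Let $\theta$ be suitable on an open time interval containing $[0,1]$, and let $X'=u_1(t,X)$. Suppose that*
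$$\int_0^1\!\int_{B_R(X(t))}g_t[\theta(t)]\,dx\,dt\le\varepsilon_0^2R^2\qquad\text{for all }R\ge1. \tag{4}$$
*Then $\theta$ is regular in $\{\frac45<t<1,\ |x-X(t)|<1\}$, and $|\nabla^k\theta|\le C_k$ there for all $k\ge1$.*

### Method

The starting point is the idea of Silvestre [S]: follow the flow to remove the mean drift, compare with the drift-free equation, and iterate the gain in flatness. We use it in Sections 5 and 6. Moving frames also appear in [CV] and in the excess decay of [CH1]. The use of local energy inequalities with powers higher than two is taken from [CH1, CH2].

The main new step is to reach the flat regime from (4), in Section 4. We run a second iteration in the moving frame. It starts at very large radii and shrinks the radius *without shrinking the time scale*. On a cylinder of radius $R$ and duration $1$, a drift of size $R$ is harmless. The global bound on $\theta$ only determines where this iteration starts, so it does not enter the constants.

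The covering argument in Section 7 is in the spirit of the work of Vasseur [V] and Yang [Y] on skewed cylinders.

## 2. Preliminaries

Unless stated otherwise, $C$ depends only on $\alpha$.

### Moving frames

A *pair* $(\theta,b)$ satisfies the definition of a suitable solution with $u$ replaced by $b=\mathcal R\theta+e(t)$, for some continuous function $e$. A pair on a compact interval means a pair on a neighbourhood of that interval. A pair is *centred* if $\int b(t)\psi=0$ for all $t$.

The class of pairs is invariant under the changes of frame
$$(\theta,b)\mapsto\big(\theta(t,x+X(t)),\ b(t,x+X(t))-X'(t)\big),\qquad X\in C^1.$$
This follows by using the test functions $\eta(t,x-X(t))$. The class is also invariant under the scaling
$$(\theta^r,b^r)(t,x)=r^{\gamma-1}(\theta,b)(r^\gamma t,rx).$$
A change of variables gives
$$g_t[\theta^r(t)](x)=r^\gamma g_{r^\gamma t}[\theta(r^\gamma t)](rx). \tag{5}$$

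For a pair, $X_{z,r}$ denotes the trajectory of $\psi_r*b$ through $z=(t_0,x_0)$. This field is continuous, and locally in time it is bounded and Lipschitz in $x$. The function
$$\theta^{z,r}(t,x)=r^{\gamma-1}\theta\big(t_0+r^\gamma t,\ X_{z,r}(t_0+r^\gamma t)+rx\big),$$
together with the transformed drift, is a centred pair. Trajectories are mapped to trajectories by these transformations, so $(\theta^{z,r})^{0,\lambda}=\theta^{z,\lambda r}$.

### Oscillations and tails

Lebesgue norms are never normalized by volume. Set
$$\omega(f,R)=\inf_c\|f-c\|_{L^4(B_R)},\qquad \Omega_\theta(J,R)=\inf_{m\in\mathbb R}\sup_{t\in J}\|\theta(t)-m\|_{L^4(B_R)}.$$
By Hölder's inequality on dyadic annuli,
$$\mathcal T_R(f):=\int\frac{|f(y)|\,dy}{(R+|y|)^{2+\gamma}}\le C\sum_{j\ge0}(2^jR)^{-\frac12-\gamma}\|f\|_{L^4(B_{2^jR})}. \tag{6}$$

**Lemma 1.** *(a) For $f\in L^2\cap L^\infty$,*
$$\omega(\mathcal Rf,R)\le C\sum_{j\ge1}2^{-3j/2}\omega(f,2^jR).$$

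*(b) Let $(\theta,b)$ be a pair, let $S\ge1$, and suppose $\Omega_\theta(J,R)\le aR$ for all $R\ge S$. Then there are $m$ and $c(t)$ such that, for $t\in J$ and $R\ge S$,*
$$\|\theta(t)-m\|_{L^4(B_R)}+\|b(t)-c(t)\|_{L^4(B_R)}\le CaR,\qquad \mathcal T_R(\theta(t)-m)\le CaR^{\frac12-\gamma}.$$
*If $\int b(t)\psi_r=0$ for some $r\in[1,S]$, then $|c(t)|\le CaS$. In particular, for a centred pair and $S=1$ one may take $c=0$.*

*Proof.* (a) By scaling, take $R=1$. Let $c_j$ be optimal for $\omega_j=\omega(f,2^j)$. Then $|c_{j+1}-c_j|\le C2^{-j/2}\omega_{j+1}$, and therefore
$$\int_{|y|>2}\frac{|f-c_1|}{|y|^3}\le C\sum_{j\ge1}2^{-j}\sum_{i=1}^j2^{-i/2}\omega_i\le C\sum_{i\ge1}2^{-3i/2}\omega_i.$$
Let $\chi$ be a smooth cutoff equal to $1$ on $B_1$, and $\chi_n=\chi(\cdot/n)$. For $n\ge2$ write
$$f=(f-c_1)1_{B_2}+(f-c_1\chi_n)1_{B_2^c}+c_1\chi_n,$$
and apply $\mathcal R$. The first term has $L^4$ norm at most $C\omega_1$. The gradient of the second is bounded on $B_1$ by $C\int_{|y|>2}|f-c_1\chi_n||y|^{-3}$. The gradient of the third is $O(1/n)$. Let $n\to\infty$.

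(b) Optimal constants for the radii $2^jS$ and $2^{j+1}S$ differ by at most $Ca(2^jS)^{1/2}$. Summing these differences gives the bound for $\theta-m$. The tail bound follows from (6), since $\gamma>1/2$. By (a), $\omega(b(t),R)\le CaR$ for $R\ge S$, and the same summation gives $c(t)$. Finally, $c(t)=-\int(b(t)-c(t))\psi_r$, and $\|\psi_r\|_{L^{4/3}}\le C$ for $r\ge1$. ∎

**Lemma 2.** *For $R\ge1$,*
$$\|f-\varphi*f\|_{L^2(B_R)}+\omega(\varphi*f,R)\le C\Big(\int_{B_{2R}}g_1[f]\Big)^{1/2}.$$

*Proof.* Put $F=\varphi*f$. Jensen's inequality gives $|f-F|^2\le Cg_1[f]$. The scale-invariant Sobolev–Poincaré inequality for $H^{1/2}\subset L^4$ gives
$$\omega(F,R)^2\le C\int_{B_R}\int_{\mathbb R^2}\frac{|F(x+h)-F(x)|^2}{|h|^3}\,dh\,dx.$$
The part $|h|\ge1$ is at most $C\int_{B_{2R}}g_1[f]$, again by Jensen's inequality. For $|h|<1$,
$$|F(x+h)-F(x)|=\Big|\int\big(\varphi(x+h-y)-\varphi(x-y)\big)\big(f(y)-f(x)\big)dy\Big|\le C|h|\,g_1[f](x)^{1/2}.$$
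Since $|h|^{-1}$ is integrable on $B_1$, the lemma follows. ∎

**Lemma 3.** *Let $f=f_1+f_2$ on $J\times B$, where $|J|\le1$ and $B$ is any ball. Suppose*
$$\|f\|_{L^\infty_tL^4_x}+\|f\|_{L^4_tL^6_x}\le N,\qquad \|f_1\|_{L^2_tL^2_x}+\|f_2\|_{L^2_tL^4_x}\le\delta N.$$
*Then $\|f\|_{L^4(J\times B)}\le2\delta^{1/5}N$.*

*Proof.* Take $N=1$ and let $F(t)=\|f(t)\|_4^4\le1$. Writing $f^4=f^3f_1+f^3f_2$ gives $F\le\|f\|_6^3\|f_1\|_2+\|f_2\|_4$. Hence
$$F\le F^{4/5}\le\|f\|_6^{12/5}\|f_1\|_2^{4/5}+\|f_2\|_4^{4/5}.$$
Hölder's inequality in time yields $\int_JF\le2\delta^{4/5}$. ∎

## 3. An energy estimate on wide cylinders

The essential feature of the next lemma is that its constant does not depend on $R$.

**Lemma 4.** *Let $(\theta,b)$ be a pair on $[t_1,t_3]$, let $t_1<t_2<t_3$, and let $R\ge1$. Suppose that for each $t$ there is $c(t)$ with*
$$|c(t)|+\|b(t)-c(t)\|_{L^4(B_{2R})}\le AR.$$
*For $w=\theta-m$, define $N\ge0$ by*
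$$N^4=\int_{t_1}^{t_3}\Big(\|w\|_{L^4(B_{2R})}^4+R^2\,\mathcal T_R(w)^4\Big)dt.$$
*Then, with $C=C(\alpha,A,t_2-t_1)$,*
$$\sup_{t_2\le t\le t_3}\|w(t)\|_{L^4(B_R)}+\|w\|_{L^4(t_2,t_3;L^6(B_R))}\le CN. \tag{7}$$
*If $R=2$ and $t_3-t_1\le1$, then also*
$$\|w-\psi_\delta*w\|_{L^2((t_2,t_3)\times B_1)}\le C\delta^\alpha N\qquad(0<\delta\le1). \tag{8}$$

*Proof.* Take $\xi\in C_c^\infty(B_{3R/2})$ with $0\le\xi\le1$, $\xi=1$ on $B_R$ and $|\nabla\xi|\le C/R$. Put $\zeta=\xi^2$, so that $|\nabla\zeta^2|\le CR^{-1}\zeta^{3/2}$.

Let $q\in\{2,4\}$ and $v=w^{q/2}$. We use the convexity inequality behind the pointwise estimate of [CC]:
$$q\,w(x)^{q-1}(w(x)-w(y))\ge2v(x)(v(x)-v(y)).$$
It is an identity for $q=2$. For $q=4$ the difference of the two sides is $2w(x)^2(w(x)-w(y))^2$. It implies
$$
\begin{aligned}
&q(w(x)-w(y))\big((w^{q-1}\zeta^2)(x)-(w^{q-1}\zeta^2)(y)\big)\\
&\qquad\ge2\big((v\zeta)(x)-(v\zeta)(y)\big)^2-2v(x)v(y)(\zeta(x)-\zeta(y))^2.
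\end{aligned}
$$
We use this for $x,y\in B_{2R}$, together with $\int(\zeta(x)-\zeta(y))^2K(x-y)\,dy\le CR^{-\gamma}\le C$.

If $x\in B_{2R}$ and $y\notin B_{2R}$, the left side is at least
$$2(v\zeta)(x)^2-q\,\zeta(x)^2|w(x)|^{q-1}|w(y)|,$$
and $|x-y|\ge|y|/4$ whenever $\zeta(x)\ne0$. Integrating against $K$ gives
$$q\,\mathcal E(w,w^{q-1}\zeta^2)\ge2\mathcal E(v\zeta,v\zeta)-C\int_{B_{2R}}\big(w^q+\mathcal T_R(w)|w|^{q-1}\big).$$

Let $\chi(t)$ increase smoothly from $0$ near $t_1$ to $1$ on $[t_2,t_3]$. Test (3) with $\chi\zeta^2$, cut off at time $t$. For almost every $t\in(t_2,t_3)$,
$$
\begin{aligned}
\int w^q(t)\zeta^2+2\int_{t_1}^t\chi\,\mathcal E(v\zeta,v\zeta)\le{}&C\int_{t_1}^t\!\int_{B_{2R}}\big(w^q+\mathcal T_R(w)|w|^{q-1}\big)\\
&+\frac CR\int_{t_1}^t\chi\int|b|\,v^2\zeta^{3/2}.
\end{aligned}\tag{9}
$$

Take $q=4$. The first term on the right is at most $CN^4$, because $\int_{B_{2R}}|w|^3\le CR^{1/2}\|w\|_{L^4(B_{2R})}^3$. For the drift term, Hölder's inequality gives
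$$\frac1R\int|b|\,v^2\zeta^{3/2}\le A\|v\|_{L^2(B_{2R})}^2+A\|v\|_{L^2(B_{2R})}^{1/2}\|v\zeta\|_{L^3}^{3/2}.$$
Since $\alpha\ge1/3$, the Sobolev inequality on $\mathbb R^2$ gives
$$\|v\zeta\|_3^2\le C\big(\mathcal E(v\zeta,v\zeta)+\|v\zeta\|_2^2\big).$$
By Young's inequality, the energy arising from the drift term is absorbed in the left side of (9). This proves (7) with an essential supremum. Weak continuity extends the bound to every $t\in[t_2,t_3]$.

For $q=2$ and $R=2$, the right side of (9) is at most $CN^2$. Now (8) follows from $\|f-\psi_\delta*f\|_2^2\le C\delta^{2\alpha}\mathcal E(f,f)$, applied to $f=w\zeta$. ∎

## 4. Descent from large radii

**Proposition 5.** *There is $\varepsilon_1>0$ with the following property. Let $(\theta,b)$ be a centred pair on $[0,1]$, let $0<\varepsilon\le\varepsilon_1$, and assume*
$$\int_0^1\!\int_{B_R}g_t[\theta(t)]\,dx\,dt\le\varepsilon^2R^2\qquad\text{for all }R\ge1.$$
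*Then $\Omega_\theta([\frac12,1],R)\le C\varepsilon R$ for all $R\ge1$.*

*Proof.* Let $\delta\in(0,1)$ be a small constant, to be fixed at the end. Put
$$a=\varepsilon/\delta,\qquad R_0=\delta^{-1/\gamma},\qquad \varepsilon_1=\delta,\qquad \nu=1-\tfrac1{2\gamma}>0.$$
Thus $a\le1$. The constants $C$ below do not depend on $\delta$. Consider the statement
$$P(R):\qquad\Omega_\theta([\tau/2,\tau],R)\le aR\,\tau^{-\nu}\quad\text{for all }\tau\in(0,1].$$
It holds for all sufficiently large $R$, because $\sup_{[0,1]}\|\theta(t)\|_{L^4(\mathbb R^2)}<\infty$.

We claim that if $R\ge R_0$ and $P(R')$ holds for all $R'\ge2R$, then $P(R)$ holds. By downward induction, $P(R)$ then holds for all $R\ge R_0$. Taking $\tau=1$ gives $\Omega_\theta([\frac12,1],R)\le aR_0R$ for all $R\ge1$, which is the proposition.

**Step 1: rescaling.** Fix $\tau$. Put $r=\tau^{1/\gamma}$, $S=R/r\ge R_0$ and $J=[\frac14,1]$. For the rest of the proof, write $(\theta,b)$ for $(\theta^r,b^r)$. Rescaling multiplies spatial $L^4$ norms by $r^{\gamma-3/2}$, and $\tau^{-\nu}=r^{1/2-\gamma}$. So we must prove
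$$\Omega_\theta([\tfrac12,1],S)\le aS. \tag{10}$$

For $S'\ge2S$, the induction hypothesis at $\tau$ and at $\tau/2$ gives
$$\Omega_\theta([\tfrac12,1],S')\le aS',\qquad \Omega_\theta([\tfrac14,\tfrac12],S')\le2aS'.$$
The two intervals share a point, and $\Omega_\theta$ is monotone in the radius. Hence $\Omega_\theta(J,S')\le CaS'$ for all $S'\ge S$. Moreover, $\int b\,\psi_{1/r}=0$ and $1\le1/r\le S$.

Lemma 1(b) now provides $m_0$ and $c(t)$ such that, for $t\in J$ and $S'\ge S$,
$$\|\theta(t)-m_0\|_{L^4(B_{S'})}\le CaS',\qquad |c(t)|+\|b(t)-c(t)\|_{L^4(B_{4S})}\le CS. \tag{11}$$
In particular, Lemma 4 applies at the radii $S$ and $2S$ with $A=C$.

Put $d(t)=(\int_{B_{4S}}g_1[\theta(t)])^{1/2}$. By (5), and since $g_1\le g_t$ for $t\le1$,
$$\|d\|_{L^2(J)}\le4\varepsilon S=4\delta aS. \tag{12}$$

**Step 2: the mean is almost constant.** Let $m(t)=\int\theta(t)\psi_S$. We have $\|\psi_S\|_2\le CS^{-1}$ and $\|\psi_S\|_{4/3}\le CS^{-1/2}$. So, by Lemma 2, $m(t)$ differs from the optimal constant in $\omega(\varphi*\theta(t),2S)$ by at most $CS^{-1/2}d(t)$. Therefore
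$$\|\theta-\varphi*\theta\|_{L^2(B_{2S})}+\|\varphi*\theta-m(t)\|_{L^4(B_{2S})}\le Cd(t). \tag{13}$$

The equation, together with $\operatorname{div}b=0$ and $\int L\psi_S=0$, gives
$$m'(t)=\int(\theta-m(t))\,b\cdot\nabla\psi_S-\int(\theta-m_0)L\psi_S.$$
By (13) and (11),
$$\|\theta-m(t)\|_{L^2(B_S)}\le CS^{1/2}d(t),\qquad \|b\|_{L^2(B_S)}\le CS^2.$$
Also $|\nabla\psi_S|\le CS^{-3}$ and $|L\psi_S(y)|\le C(S+|y|)^{-2-\gamma}$. Using (6) and (11) for the second integral, we obtain
$$|m'(t)|\le CS^{-1/2}d(t)+CaS^{\frac12-\gamma}.$$
Since $S^{-\gamma}\le\delta$, (12) gives
$$S^{1/2}|m(t)-m(1)|\le C\delta aS\qquad(t\in J). \tag{14}$$

**Step 3: improvement.** Let $w=\theta-m(1)$. By (11), $|m(1)-m_0|\le CaS^{1/2}$. Thus, for $t\in J$ and $S'\ge S$,
$$\|w(t)\|_{L^4(B_{S'})}\le CaS',\qquad S^{1/2}\mathcal T_S(w(t))\le CaS^{1-\gamma}\le C\delta aS. \tag{15}$$
Lemma 4, at radius $2S$ with times $\frac14,\frac38,1$, gives
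$$\|w\|_{L^4(3/8,1;L^6(B_{2S}))}\le CaS.$$

Split $w=(\theta-\varphi*\theta)+(\varphi*\theta-m(1))$. By (12)–(14), on $J\times B_{2S}$ the first term has $L^2_tL^2_x$ norm at most $C\delta aS$, and the second has $L^2_tL^4_x$ norm at most $C\delta aS$. Lemma 3 therefore gives
$$\|w\|_{L^4((3/8,1)\times B_{2S})}\le C\delta^{1/5}aS.$$

Apply Lemma 4 again, at radius $S$ with times $\frac38,\frac12,1$, and use the tail bound in (15). We get
$$\sup_{1/2\le t\le1}\|w(t)\|_{L^4(B_S)}\le C\delta^{1/5}aS.$$
Choosing $\delta$ with $C\delta^{1/5}\le1$ proves (10). ∎

## 5. Improvement of flatness along the flow

Define the excess
$$E(z,r)=\sup_{R\ge1}R^{-1}\,\Omega_{\theta^{z,r}}([-1,0],R).$$

**Proposition 6.** *There are $\lambda,\varepsilon_2\in(0,1)$ such that $E(z,r)\le\varepsilon\le\varepsilon_2$ implies $E(z,\lambda r)\le\lambda^{\gamma-3/5}\varepsilon$.*

*Proof.* Replace $\theta$ by $\theta^{z,r}$, and assume $\varepsilon>0$. By Lemma 1(b), there is $w=\theta-m$ with
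$$\|w(t)\|_{L^4(B_R)}+\|b(t)\|_{L^4(B_R)}\le C\varepsilon R\qquad(-1\le t\le0,\ R\ge1). \tag{16}$$
We will choose $\lambda$ first, with $\lambda^\gamma\le1/4$, and then $\varepsilon_2$. The constants $C$ do not depend on either.

**Step 1: comparison with the drift-free equation.** Let $p_s$ be the kernel of $e^{-sL}$. It satisfies
$$|\nabla^ip_s(y)|\le Cs\,(s^{1/\gamma}+|y|)^{-2-\gamma-i},\qquad i=0,1.$$
The case $i=0$ is classical in every dimension [BG]. The case $i=1$ follows because, by subordination, $\nabla p_s(y)$ is $-2\pi y$ times the four-dimensional kernel at radius $|y|$. By scaling, $\partial_sp_s=-(2p_s+y\cdot\nabla p_s)/(\gamma s)$.

Let $h(t)=p_{t+1}*w(-1)$. By (6) and (16),
$$|h|+|\nabla h|+|\partial_th|\le C\varepsilon\qquad\text{on }[-\tfrac12,0]\times B_2. \tag{17}$$
Duhamel's formula holds for $\theta$, since $b\theta\in L^\infty_tL^2_x$. As $\int p_s=1$ and $\operatorname{div}b=0$, it gives, for $0<\delta\le1$,
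$$\psi_\delta*(w-h)(t)=-\int_{-1}^t\nabla(p_{t-s}*\psi_\delta)*(bw)(s)\,ds.$$
The kernel here is bounded by $C_\delta(1+|y|)^{-3-\gamma}$. By (16), $\|bw\|_{L^1(B_R)}\le C\varepsilon^2R^3$ for $R\ge1$. Summing over dyadic annuli bounds the right side by $C_\delta\varepsilon^2$ on $B_1$.

Let $Q=(-\frac12,0)\times B_1$. With (8) and (17) we obtain
$$\|w-h\|_{L^2(Q)}\le(C\delta^\alpha+C_\delta\varepsilon)\varepsilon.$$
By (7), (16) and (17), the $L^\infty_tL^4_x$ and $L^4_tL^6_x$ norms of $w-h$ on $Q$ are at most $C\varepsilon$. By Lemma 3, given $\lambda$ we can choose $\delta$ and then $\varepsilon_2$ so that
$$\|w-h\|_{L^4(Q)}\le\lambda^2\varepsilon. \tag{18}$$

**Step 2: passing to scale $\lambda$.** For $-2\le t\le0$ set
$$W(t,x)=\varepsilon^{-1}\lambda^{-1/2}\big(w(\lambda^\gamma t,\lambda x)-h(0,0)\big).$$
Then $\theta^\lambda$ equals $\varepsilon\lambda^{\gamma-1/2}W$ plus a constant. We claim that
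$$\sup_{-1\le t\le0}\|W(t)\|_{L^4(B_R)}\le CR\qquad\text{for all }R\ge1. \tag{19}$$

For $R\ge1/(2\lambda)$, this follows from (16) and (17), even on $[-2,0]$.

For $1\le R\le1/\lambda$ and $(t,x)\in[-2,0]\times B_R$, (17) gives
$$|h(\lambda^\gamma t,\lambda x)-h(0,0)|\le C\varepsilon(\lambda^\gamma+\lambda R)\le C\varepsilon(\lambda R)^{1/2}.$$
By (18), the contribution of $w-h$ to $\|W\|_{L^4((-2,0)\times B_R)}$ is at most $\lambda^{1-\gamma/4}\le1$. Combining the two ranges,
$$\|W\|_{L^4((-2,0)\times B_R)}\le CR\qquad\text{for all }R\ge1.$$
Then (6) gives $\|\mathcal T_R(W)\|_{L^4(-2,0)}\le CR^{1/2-\gamma}$.

If $\varepsilon_2$ is small, then $\|b^\lambda(t)\|_{L^4(B_{1/\lambda})}\le C\varepsilon\lambda^{\gamma-3/2}\le1$. Lemma 4 for $(\theta^\lambda,b^\lambda)$, with $A=1$ and times $-2,-1,0$, proves (19) for $1\le R\le1/(2\lambda)$.

**Step 3: changing the frame.** By (16), $|\psi_\lambda*b|\le C\varepsilon\lambda^{-1/2}$ on $B_1$. If $\varepsilon_2$ is small, then $|X_{0,\lambda}|\le\lambda$ on $[-1,0]$. So at each time, $\theta^{0,\lambda}$ is a translate of $\theta^\lambda$ by a vector of length at most $1$. By (19),
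$$E(0,\lambda)\le C\lambda^{\gamma-1/2}\varepsilon.$$
Choose $\lambda$ with $C\lambda^{1/10}\le1$. ∎

## 6. Proof of Theorem B

Hölder continuity of order greater than $1-\gamma$ is known to imply higher regularity [CW, S, CH1]. We include a proof of the local, quantitative form that we need for distributional solutions.

**Lemma 7.** *Let $(\theta,b)$ be a pair on $[\frac34,1]$ and let $w=\theta-m$. Suppose that, for all $t\in[\frac34,1]$,*
$$\|w(t)\|_{C^{2/5}(B_3)}+\|b(t)\|_{L^4(B_3)}+\mathcal T_1(w(t))\le M.$$
*Then $\theta$ is regular in $(\frac45,1)\times B_1$, and $|\nabla^k\theta|\le C(\alpha,k,M)$ there for $k\ge1$.*

*Proof.* **A linear estimate.** Let $1-\gamma<\delta<1$. Suppose that $v,f,\tilde b\in L^\infty_tC^\delta(\mathbb R^2)$, that $\operatorname{div}\tilde b=0$, that $v$ vanishes near the initial time, and that
$$\partial_tv+\operatorname{div}(\tilde bv)+Lv=f.$$
We show that $v\in L^\infty_tC^{\delta+\gamma}$, with a bound in terms of these norms.

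Let $\Delta_j$, $j\ge0$, be the Littlewood–Paley projections onto the annuli $|\xi|\sim2^j$. Let $H_j(s,\cdot)$ be the kernel of $e^{-sL}\Delta_j$. It has mean zero. The Schwartz seminorms of $H_0(s,\cdot)$ decay exponentially in $s$, so scaling gives
$$\int|y|^\kappa|\nabla^iH_j(s,y)|\,dy\le C2^{j(i-\kappa)}e^{-c2^{j\gamma}s}\qquad(i=0,1,\ 0\le\kappa\le2).$$

Given $(t,x)$, take a Carathéodory solution of $Z'=\tilde b(s,Z)$ with $Z(t)=x$. Test the equation with $\Phi(s,y)=H_j(t-s,Z(s)-y)$. Using $\int\Phi\,dy=0$ and $\operatorname{div}\tilde b=0$, we get
$$\Delta_jv(t,x)=\int^t\!\!\int\Big[\Phi\,\big(f(y)-f(Z)\big)+\nabla_y\Phi\cdot\big(\tilde b(y)-\tilde b(Z)\big)\big(v(y)-v(Z)\big)\Big]dy\,ds.$$
If $v$ is uniformly $\beta$-Hölder in space with $0<\beta\le1$, it follows that
$$\|\Delta_jv\|_\infty\le C2^{-j(\beta+\delta+\gamma-1)}.$$
The gain $\delta+\gamma-1$ is positive, so after finitely many steps $v$ is Lipschitz in space. One more step gives $v\in L^\infty_tC^{\delta+\gamma}$.

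**Localization.** Let $k\ge0$ and $\delta\in\{\frac25,\frac45\}$. Suppose $w\in L^\infty_tC_x^{k+\delta}$ locally in $(\frac34,1]\times B_3$. Let $\chi_1\in C_c^\infty(B_3)$ equal $1$ on a ball $B_r$, $r<3$.

As in the proof of Lemma 1(a), all spatial derivatives of positive order of $b-\mathcal R(\chi_1w)$ are locally bounded in $B_r$ in terms of $\mathcal T_1(w)$. The Hölder estimates for singular integrals and the $L^4$ bound on $b$ then show that $b$ has the same local regularity as $w$.

For a multi-index $\sigma$ with $|\sigma|=k$, put $U=\partial^\sigma(\chi_1w)$. In $B_r$,
$$\partial_tU+\operatorname{div}(bU)+LU=F:=-\sum_{0\ne\mu\le\sigma}\binom\sigma\mu\partial^\mu b\cdot\nabla\partial^{\sigma-\mu}w-\partial^\sigma L\big((1-\chi_1)w\big).$$
Here $F$ is locally in $L^\infty_tC^\delta_x$, the last term being controlled by $\mathcal T_1(w)$.

Take a smooth cutoff $\chi$ with compact support in $(\frac34,1]\times B_r$. Then $v=\chi U$ solves the linear equation on $\mathbb R^2$ with
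$$f=\chi F+(\partial_t\chi+b\cdot\nabla\chi)U+\int\big(\chi(x)-\chi(x+h)\big)U(x+h)K(h)\,dh.$$
We have $f\in L^\infty_tC^\delta(\mathbb R^2)$, because $\|\chi-\chi(\cdot+h)\|_{C^\delta}\le C\min(1,|h|)$ and $\gamma<1$. Cutting off a stream function of $b$ gives a divergence-free $\tilde b\in L^\infty_tC^\delta(\mathbb R^2)$ that equals $b$ on $\operatorname{supp}\chi$. The linear estimate now gives $w\in L^\infty_tC_x^{k+\delta+\gamma}$ locally.

Since $\gamma\ge2/3$, the exponent rises from $k+\frac25$ to at least $k+\frac45$, and then to at least $k+1+\frac25$. By induction, all spatial derivatives are locally bounded, with bounds depending only on $\alpha$, $k$ and $M$. These bounds and weak continuity in time imply that the derivatives are continuous. ∎

*Proof of Theorem B.* Pass to the frame of $X$, in which the pair is centred. Proposition 5 and Lemma 1(b) give $w=\theta-m$ with
$$\|w(t)\|_{L^4(B_R)}+\|b(t)\|_{L^4(B_R)}\le C\varepsilon_0R\qquad(\tfrac12\le t\le1,\ R\ge1).$$

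Let $r_0=4^{-1/\gamma}$ and $z=(t_0,x_0)\in[\frac34,1]\times B_4$. We have $|\psi_{r_0}*b|\le C\varepsilon_0$ on $[\frac12,1]\times B_5$. For small $\varepsilon_0$, the curve $X_{z,r_0}$ therefore stays in $B_5$ during $[t_0-\frac14,t_0]$, and $E(z,r_0)\le C\varepsilon_0\le\varepsilon_2$.

Since $\gamma>3/5$, Proposition 6 can be iterated. It gives $E(z,r)\le Cr^{\gamma-3/5}$ for $r=\lambda^jr_0$, $j\ge0$. Evaluating the excess at the final time with $R=1$ yields
$$\inf_c\|\theta(t_0)-c\|_{L^4(B_r(x_0))}\le r^{\frac32-\gamma}E(z,r)\le Cr^{\frac12+\frac25}.$$
By Campanato's theorem, $\|w(t_0)\|_{C^{2/5}(B_3)}\le C$ for every $t_0\in[\frac34,1]$. Lemma 7 completes the proof. ∎

## 7. A covering lemma for trajectories

Theorem B remains true if $\varepsilon_0$ is decreased, and we do so once more here.

Let $\theta$ be suitable near $[0,1]$. Let $X(t,x)$ be the flow of $u_1$, normalized by $X(\frac9{10},x)=x$. Define
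$$Q(x,R)=\{(t,y):0<t<1,\ |y-X(t,x)|<R\},\qquad d\mu=g_t[\theta(t)](y)\,dy\,dt.$$
Call $x$ *bad* if (4) fails along $X(\cdot,x)$, that is, if $\mu(Q(x,R))>\varepsilon_0^2R^2$ for some $R\ge1$.

**Lemma 8.** *Suppose $M=\mu((0,1)\times\mathbb R^2)<\infty$. There are points $x_i$ and radii $R_i\ge1$ with $\sum R_i^2\le\varepsilon_0^{-2}M$, such that the trajectory of each bad point lies in one of the tubes $Q(x_i,4R_i)$. In particular, the set of bad points has measure at most $CM$.*

*Proof.* For bad $x$, the radii that violate (4) are bounded by $M^{1/2}/\varepsilon_0$. Choose one, $R_x$, that exceeds half of their supremum. Then
$$\mu(Q(x,R_x))>\varepsilon_0^2R_x^2,\qquad \mu(Q(x,R))\le\varepsilon_0^2R^2\quad\text{for }R\ge2R_x. \tag{20}$$

We have $u_1=\varphi*\mathcal R(\varphi*\theta)$. With all balls centred at $X(t,x)$, Lemmas 1(a) and 2 give
$$\operatorname*{osc}_{B_{4R_x}}u_1(t)\le C\,\omega\big(\mathcal R(\varphi*\theta(t)),5R_x\big)\le C\sum_{j\ge1}2^{-3j/2}\Big(\int_{B_{10\cdot2^jR_x}}g_1[\theta(t)]\Big)^{1/2}.$$
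Integrate in time, and use $g_1\le g_t$ and (20). For $\varepsilon_0$ small,
$$\int_0^1\operatorname*{osc}_{B_{4R_x}(X(t,x))}u_1(t)\,dt\le C\varepsilon_0R_x\le R_x/2. \tag{21}$$

Suppose that $x'$ is bad, that $R_{x'}\le2R_x$, and that $Q(x',R_{x'})$ meets $Q(x,R_x)$. At some time the two trajectories are then less than $3R_x$ apart. By (21) and a continuity argument, they stay less than $4R_x$ apart throughout $[0,1]$.

Now make the Vitali selection. Go through the dyadic ranges of radii in decreasing order. In each range, add a maximal family of tubes $Q(x,R_x)$ that are disjoint from each other and from those already chosen. Call the selected tubes $Q(x_i,R_i)$.

By (20) and disjointness, $\sum R_i^2\le\varepsilon_0^{-2}M$. For every bad $x'$, the tube $Q(x',R_{x'})$ meets a selected tube with $R_{x'}\le2R_i$. So the trajectory of $x'$ lies in $Q(x_i,4R_i)$. At time $9/10$ this says $x'\in B_{4R_i}(x_i)$, which gives the measure bound. ∎

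## 8. Proof of Theorem A

### Parts 3 and 4

First take $\rho=1$. For $0<s<T-1$, put
$$M(s)=\int_0^1\!\int_{\mathbb R^2}g_\tau[\theta(s+\tau)]\,dx\,d\tau.$$
With $\ell=\tau^{1/\gamma}$, and since $\gamma>1/2$,
$$\int_0^1\frac{\ell^{\gamma-1}\,d\tau}{(\ell+|h|)^3}=\gamma\int_0^1\frac{\ell^{2\gamma-2}\,d\ell}{(\ell+|h|)^3}\le C\min\{|h|^{2\gamma-4},|h|^{-3}\}.$$
Because $\gamma\ge2/3$, the right side is at most $C|h|^{-2-\gamma}\min\{1,|h|^{\gamma-1}\}$. Fubini's theorem gives
$$\int_0^{T-1}M(s)\,ds\le C\mathcal D(1). \tag{22}$$

Let $\mathcal B_1$ be the set of $z=(t_0,x_0)\in I_1\times\mathbb R^2$ for which (4) fails along $X_{z,1}$, with the time origin placed at $t_0-\frac9{10}$. This set is open, by Fatou's lemma and the continuity of the flow. By Lemma 8, its slice at time $t_0$ has measure at most $CM(t_0-\frac9{10})$. So $|\mathcal B_1|\le C\mathcal D(1)$ by (22). Outside $\mathcal B_1$, Theorem B gives the conclusion of part 4.

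Next, by Theorem B, a singular point with time in $(s+\frac45,s+1)$ lies on a trajectory that is bad for the interval $[s,s+1]$. Each tube $Q(x_i,4R_i)$ of Lemma 8 is covered by $CR_i^2$ spatial translates of $Q(x_i,1)$. These singular points are therefore covered by $CM(s)$ tubes of radius $1$.

By (22), there is $s_0$ such that the sum of $M(s)$ over $s\in(s_0+\frac1{10}\mathbb Z)\cap(0,T-1)$ is at most $C\mathcal D(1)$. The corresponding intervals $(s+\frac45,s+1)$ cover $I_1$. This proves part 3 for $\rho=1$.

For general $\rho$, apply these results to $\theta^\rho$. The quantity $\mathcal D(1)$ for $\theta^\rho$ equals $\rho^{2\gamma-4}\mathcal D(\rho)$. Undoing the scaling multiplies space-time volumes by $\rho^{2+\gamma}$. This gives the exponents $2\gamma-4=-(4-4\alpha)$ and $3\gamma-2=6\alpha-2$.

### Part 2

Fix a compact set $\Sigma\subset\operatorname{Sing}\theta$, and a compact interval $I\subset(0,T)$ whose interior contains the times of $\Sigma$. From now on, constants may depend on $\theta$ and $I$, and $\rho$ is small.

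On $I\times\mathbb R^2$ we have
$$|u_\rho|\le C\log(1/\rho),\qquad|\nabla_{t,x}u_\rho|\le C\rho^{-1}(1+|u_\rho|). \tag{23}$$
To see this, write $u_\rho=k_\rho*\theta$, where $k_\rho=\mathcal R\psi_\rho$ satisfies $|\nabla^ik_\rho(y)|\le C(\rho+|y|)^{-2-i}$. Since $\theta$ is bounded in $L^2\cap L^\infty$, this gives the bounds on $u_\rho$ and $\nabla_xu_\rho$. The equation gives
$$\partial_tu_\rho=-\sum_i\partial_ik_\rho*(u^i\theta)-(L\psi_\rho)*u.$$
As $u$ is bounded in BMO, for $\beta>0$ we have
$$\int|u(x-y)-u_\rho(x)|\,(\rho+|y|)^{-2-\beta}\,dy\le C_\beta\,\rho^{-\beta}.$$
Taking $\beta=1$ bounds the first term of $\partial_tu_\rho$ by $C\rho^{-1}(1+|u_\rho|)$. Taking $\beta=\gamma$ and using $\int L\psi_\rho=0$ bounds the second by $C\rho^{-\gamma}$. This proves (23).

Write $\mathbf B(z,r)$ for Euclidean balls in space-time.

**Claim.** *Let $A\subset\Sigma$ and $V\ge1$. Suppose $|u_\rho|\le V$ on $\mathbf B(z,\rho)$ for every $z\in A$. Then $A$ is covered by at most $CV^3\rho^{-(5-6\alpha)}\mathcal D(\rho)$ balls of radius $\rho$.*

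Let $r=\rho/(4V)$, $z=(t,x)\in A$ and $z'=(t',x')\in\mathbf B(z,r)$. Between the times $t'$ and $t$, the graph of $X_{z',\rho}$ stays in $\mathbf B(z,\rho)$, and the curve moves by at most $\rho/4$. Hence $|x-X_{z',\rho}(t)|<\rho$. Also $|t-t'|<\rho<\rho^\gamma/10$.

Thus $\mathcal C_\rho(z')$ contains the singular point $z$, and part 4 forces $z'\in\mathcal B_\rho$. So $\mathbf B(z,r)\subset\mathcal B_\rho$ for all $z\in A$. A maximal $2r$-separated subset of $A$ therefore has at most $Cr^{-3}|\mathcal B_\rho|$ points. This proves the claim.

Taking $A=\Sigma$ and $V=C\log(1/\rho)$ proves part 2.

### Part 1

It remains to remove the logarithm. Let
$$A_n=\{z\in\Sigma:\ |u_{2^{-j}}(z)|\le n\text{ for all }j\ge1\}.$$
By (23), $\log(1+|u_\rho|)$ has Lipschitz constant $C/\rho$. So the claim applies to $A_n$ with $\rho=2^{-j}$ and $V=C(1+n)$. Since $\mathcal D(2^{-j})\to0$, we obtain $\mathcal H^{5-6\alpha}(A_n)=0$.

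Now put $v_j=u_{2^{-j}}-u_{2^{-j-1}}$ and $F_j=\{z\in\Sigma:|v_j(z)|>j^{-2}\}$. Every point of $\Sigma\setminus\bigcup_nA_n$ belongs to infinitely many $F_j$.

By (23), $v_j$ has Lipschitz constant $Cj2^j$. Hence, for large $j$, we have $|v_j|>j^{-2}/2$ on the $r_j$-neighbourhood of $F_j$, where $r_j=cj^{-3}2^{-j}$. Plancherel's theorem gives
$$\int_I\!\int|v_j|^2\,dx\,dt\le C2^{-2\alpha j}\int_I\mathcal E(\theta,\theta)\,dt.$$
By Chebyshev's inequality, that neighbourhood has measure at most $Cj^42^{-2\alpha j}$. So $F_j$ is covered by $Cj^{13}2^{(3-2\alpha)j}$ balls of radius $2^{-j}$.

Since $3-2\alpha<5-6\alpha$,
$$\sum_j j^{13}\,2^{(3-2\alpha)j}\,2^{-(5-6\alpha)j}<\infty.$$
Hence $\limsup_jF_j$ is $\mathcal H^{5-6\alpha}$-null, and so $\mathcal H^{5-6\alpha}(\Sigma)=0$.

Exhausting $\operatorname{Sing}\theta$ by compact sets gives $\mathcal H^{5-6\alpha}(\operatorname{Sing}\theta)=0$. As $5-6\alpha\le3$, the singular set is Lebesgue-null. Finally, the statement about time slices follows from Eilenberg's inequality [F, 2.10.25],
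$$\int^*\mathcal H^{d-1}\big(\{x:(t,x)\in A\}\big)\,dt\le C\,\mathcal H^d(A),$$
with $A=\operatorname{Sing}\theta$ and $d=5-6\alpha$. ∎

**Remark.** The proofs use only that $\mathcal R$ maps real functions to real divergence-free fields, and that its symbol is smooth away from the origin and homogeneous of degree zero. Theorems A and B therefore hold for suitable solutions of every such planar active scalar equation, with constants depending also on the symbol. This includes the dissipative incompressible porous media equation.
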